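\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mtheo}{Theorem}
\renewcommand{\themtheo}{\Alph{mtheo}}
\newtheorem{mcoro}{Corollary}[mtheo]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\interior}{int}
\newcommand{\bI}{\mathbb I}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\conn}{\rightsquigarrow}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation without concavity]{Approximation of nonhyperbolic measures by horseshoes\\ without concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

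\begin{abstract}
D\'iaz, Gelfert, and Rams proved that, for certain step skew-products with uniformly concave interval fiber maps, nonhyperbolic ergodic measures are approximated weak$\ast$ and in entropy by hyperbolic basic sets. We study this problem for an arbitrary finite family of increasing $C^1$ interval diffeomorphisms. An ergodic measure is approximated weak$\ast$ and in entropy by basic sets or by parabolic horseshoes if and only if it is a weak$\ast$ limit of periodic measures. If it is not, then all return maps to some interval of positive measure are simultaneously semiconjugate to translations.

We also give criteria for the type of hyperbolicity of the approximating sets. They recover the theorem above without uniformity in the concavity, and they cover, with no concavity, all measures with nonatomic fiber marginal on the two main homoclinic classes. Examples show that the parabolic and translation alternatives are both needed, and that only one type of hyperbolicity may be available.
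\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivations}

By Katok's theorem, a hyperbolic ergodic measure is approximated weak$\ast$ and in entropy by basic sets; see \cite{Kat}, and \cite{Gel} for $C^1$ maps with a dominated splitting. This leaves out the measures with a zero exponent, which exist robustly \cite{GIKN} and may have positive entropy \cite{BBD}. For step skew-products with circle fibers, such measures were approximated by basic sets in \cite{DGR17}. That result was extended to partially hyperbolic diffeomorphisms in \cite{DGS,YZ}; see also \cite{DGRZ}. These papers rely on blenders and minimality to close up long pieces of orbits.

In \cite[Theorem F]{DGR}, D\'iaz, Gelfert, and Rams obtained the same conclusion for a model with interval fibers in which these tools may be missing. They assume instead that the fiber maps are uniformly concave. A nonhyperbolic measure is then the only lift of its projection to the base, so it is enough to approximate the projection.

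Without concavity, a measure on the base may have a continuum of ergodic lifts, and the fiber coordinate has to be controlled directly. We do this with no assumption of concavity, transitivity, or genericity.

\subsection{Setting}

Let $f_0,\ldots,f_{k-1}$ be increasing $C^1$ diffeomorphisms of a compact interval $\bI$. Let $\sigma$ be the shift on $\Sigma_k=\{0,\ldots,k-1\}^\bZ$ and put
\begin{equation}\label{eq:F}
	F\colon\Sigma_k\times\bI\to\Sigma_k\times\bI,\qquad F(\xi,x)=(\sigma\xi,f_{\xi_0}(x)).
\end{equation}
For a word $w=w_0\ldots w_{n-1}$ of length $|w|=n$, let $f_w=f_{w_{n-1}}\circ\cdots\circ f_{w_0}$ and let $[w]$ be its cylinder. We write $\xi|n=\xi_0\ldots\xi_{n-1}$ and $F^n(\xi,x)=(\sigma^n\xi,f^n_\xi(x))$ for $n\in\bZ$.

An invariant probability measure $\mu$ has a projection $\nu$ to $\Sigma_k$, of which it is a \emph{lift}, and a projection $m$ to $\bI$, its \emph{fiber marginal}. Its entropy is $h(\mu)$ and its exponent is $\chi(\mu)=\int\log f_{\xi_0}'(x)\,d\mu$. It is \emph{nonhyperbolic} if $\chi(\mu)=0$.

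A \emph{basic set} is a compact, invariant, locally maximal, transitive set which is uniformly contracting or uniformly expanding along the fibers. Suppose that $\cW$ is a nonempty set of words of length $n$ and that $f_w(p)=p$ and $f_w'(p)=1$ for all $w\in\cW$. We then call $\bigcup_{j<n}F^j(\cW^\bZ\times\{p\})$ a \emph{parabolic horseshoe based at $p$}. Its periodic orbits are all \emph{parabolic}, that is, have multiplier one. Both kinds of sets may reduce to a periodic orbit.

The model of \cite{DGR} has $k=2$ and is described by the following hypotheses.
\begin{itemize}
\item[(H1)] The maps $f_0\colon[0,1]\to[0,1]$ and $f_1\colon[d,1]\to[0,1]$, where $0<d<1$, are $C^1$ with positive derivatives. The map $f_0$ fixes $0$ and $1$, satisfies $f_0'(1)<1<f_0'(0)$, and $f_0>\id$ on $(0,1)$. Moreover, $f_1(d)=0$ and $f_1<\id$.
\item[(H2)] The map $f_0$ is strictly concave and $f_1$ is concave.
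\end{itemize}
Theorem F of \cite{DGR} assumes (H1) and the stronger hypothesis (H2+), that both functions $\log f_i'$ are decreasing and bi-Lipschitz.

Under (H1) we extend $f_0,f_1$ to diffeomorphisms of $\bI=[-1,2]$, obtaining a special case of \eqref{eq:F}. We denote by $\Gamma$ the maximal invariant set in $\Sigma_2\times[0,1]$ and by $\Sigma$ its projection to $\Sigma_2$. The fixed point $P=(0^\bZ,1)$ is contracting and $Q=(0^\bZ,0)$ is expanding. The \emph{homoclinic class} $H(P)$ is the closure of the set of points of $\Gamma$ asymptotic to $P$ in both time directions, and $H(Q)$ is defined likewise.

\subsection{Summary of results}

Theorem \ref{t:A} characterizes, for every map \eqref{eq:F}, the ergodic measures that can be approximated, and describes the others. Theorem \ref{t:B} gives conditions under which the approximating sets can be taken contracting or expanding. Its corollaries contain \cite[Theorems C and F]{DGR} under weaker hypotheses. Theorem \ref{t:C} shows that \cite[Theorem F]{DGR} is false under (H1) alone, and even when both maps are concave in the non-strict sense.

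\section{Statement of results}

\subsection{Weak$\ast$ and entropy approximation}

Let $W_1$ be the Wasserstein distance. A compact invariant set $\Lambda$ is \emph{$\eps$-close} to $\mu$ if $h_{\rm top}(F,\Lambda)>h(\mu)-\eps$ and $W_1(\mu',\mu)<\eps$ for every invariant measure $\mu'$ on $\Lambda$. We say that $\mu$ is \emph{approximated} by a class of sets if, for every $\eps>0$, some member of the class is $\eps$-close to $\mu$. Entropy is upper semicontinuous (see Section \ref{ss:graphs}), so the entropies of these sets converge to $h(\mu)$. The exponents of the measures they carry converge to $\chi(\mu)$.

\begin{definition}\label{d:transl}
An ergodic measure with fiber marginal $m$ is of \emph{translation type} if there are an open interval $J$ with $m(J)>0$ and a continuous nondecreasing surjection $\zeta\colon J\to(0,1)$, with $m$-null level sets, such that for every word $w$
\[
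	\zeta\circ f_w-\zeta\quad\text{is constant on }J\cap f_w^{-1}(J).
\]
\end{definition}

This condition concerns all words, including those which the measure never sees.

\begin{mtheo}[Approximation or translations]\label{t:A}
Let $F$ be any map as in \eqref{eq:F} and let $\mu$ be an ergodic measure. The following are equivalent.
\begin{itemize}
\item[a)] $\mu$ is approximated by basic sets or by parabolic horseshoes.
\item[b)] $\mu$ is a weak$\ast$ limit of periodic measures.
\end{itemize}
If they fail, then $\mu$ is of translation type.
\end{mtheo}

In particular, if there are no parabolic periodic orbits, then an ergodic measure is approximated by basic sets exactly when it is a limit of periodic measures. Under (H1), for measures on $\Gamma$, all sets and orbits can be taken inside $\Gamma$; see Remark \ref{r:Gamma}.

\begin{mcoro}[Analytic fiber maps]\label{c:analytic}
Assume (H1), with $f_0$ and $f_1$ real-analytic on their closed domains. Then every ergodic measure on $\Gamma$ is approximated by basic sets or by parabolic horseshoes. If $\Gamma$ has only finitely many parabolic periodic orbits, then every ergodic measure on $\Gamma$ not carried by one of them is approximated by basic sets.
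\end{mcoro}

\subsection{The type of hyperbolicity}

Let $\mu$ be ergodic with nonatomic fiber marginal $m$. The functions
\[
	s_\pm(\xi,x)=\lim_{r\to0}\,\sup_{n\ge0}\,m\big(f_\xi^{\pm n}([x-r,x+r]\cap\bI)\big)
\]
are $F$-invariant, because any finite number of iterates contributes zero to the limit. Hence they are almost everywhere constant. We call $\mu$ \emph{forward sensitive} if $s_+>0$ and \emph{backward sensitive} if $s_->0$.

Under (H1), the fiber of $\Gamma$ over each $\xi\in\Sigma$ is a compact interval, possibly a point. The \emph{top lift} of an ergodic measure on $\Sigma$ is the lift carried by the right endpoints of these fibers. The \emph{bottom lift} is the one carried by the left endpoints.

\begin{mtheo}[Contracting and expanding approximation]\label{t:B}
An ergodic measure $\mu$ is approximated by contracting basic sets in each of the following cases.
\begin{itemize}
\item[a)] Its fiber marginal is nonatomic and it is backward sensitive.
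\item[b)] (H1) holds and $\mu$ is a top lift. The basic sets can then be taken infinite and topologically mixing.
\item[c)] (H1) holds, $\mu(H(P))=1$, the fiber marginal is nonatomic, and $\mu$ is not forward sensitive.
\end{itemize}
The same is true after exchanging contracting with expanding, backward with forward, top with bottom, and $P$ with $Q$.
\end{mtheo}

\begin{mcoro}[Both types]\label{c:both}
Assume (H1). An ergodic measure which is the only lift to $\Gamma$ of its projection is approximated by contracting basic sets and also by expanding ones. If (H2) holds, this applies to every nonhyperbolic ergodic measure on $\Gamma$.
\end{mcoro}

Under (H2+), every invariant measure on $\Gamma$ is carried by $H(P)\cup H(Q)$ \cite[Theorem B]{DGR}. On this set, concavity is not needed to obtain hyperbolic approximation.

\begin{mcoro}[Homoclinic classes]\label{c:homoclinic}
Assume (H1) and let $\mu$ be an ergodic measure on $H(P)\cup H(Q)$. Then $\mu$ is approximated by basic sets, except possibly when its fiber marginal has an atom at the fiber coordinate of a parabolic periodic point.
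\end{mcoro}

The two assertions of the next corollary were proved in \cite{DGR} under (H2) and (H2+), respectively.

\begin{mcoro}[Entropy density]\label{c:poulsen}
Assume (H1). Every invariant measure on $\Sigma$ is a limit, weak$\ast$ and in entropy, of ergodic measures on $\Sigma$. Moreover, $h_{\rm top}(F,\Gamma)$ is the supremum of the entropies of the contracting basic sets in $\Gamma$, and also of the expanding ones.
\end{mcoro}

\subsection{Obstructions}

\begin{mtheo}[Sharpness]\label{t:C}
Each of the following occurs for some pair $f_0,f_1$ satisfying (H1) and some nonhyperbolic ergodic measure $\mu$ on $\Gamma$.
\begin{itemize}
\item[a)] The maps are $C^\infty$ and concave, $h(\mu)>0$, and $\mu$ is not a limit of hyperbolic periodic measures.
\item[b)] The maps are $C^\infty$, $h(\mu)>0$, and $\mu$ is not a limit of periodic measures.
\item[c)] The measure $\mu$ is approximated by contracting basic sets, is not a limit of expanding or parabolic periodic measures, and is not of translation type.
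\end{itemize}
\end{mtheo}

\subsection{Organization of the paper}

Section \ref{s:words} reduces approximation to finding many words that send an interval into itself, a variant of the skeletons of \cite{DGR17,DGR}. We then consider all the lifts of the projection of $\mu$. Section \ref{s:sens} treats the lifts that have an atom in the fiber marginal or are isolated on one side. Section \ref{s:cont} treats continuous families of lifts. The alternative found there is in the spirit of the theorems of Sacksteder and H\"older \cite{Sac,DKN,Nav}, which concern groups and pseudogroups and do not prescribe statistics or entropy. Theorems \ref{t:A}, \ref{t:B}, and \ref{t:C} are proved in Sections \ref{s:A}, \ref{s:B}, and \ref{s:C}.

\section{Underlying structures: graphs and words}\label{s:words}

On $\Sigma_k$ we use the distance $2^{-n}$, where $n\ge0$ is maximal such that the two sequences agree at positions $-n,\ldots,n-1$. On $\Sigma_k\times\bI$ we use the maximum metric, whose diameter we denote by $\Delta$.

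\begin{remark}[Time reversal]
Replacing $\xi_j$ by $\xi_{-j-1}$ isometrically conjugates $F^{-1}$ to the skew-product of the maps $f_i^{-1}$. After the change of coordinates $x\mapsto1-x$, this preserves (H1) and exchanges $P$ with $Q$. So every statement about contracting sets has a counterpart for expanding sets.
\end{remark}

\begin{remark}[Staying in $\Gamma$]\label{r:Gamma}
Under (H1), both fiber maps send $[-1,0)$ into itself and $[-1,1]$ into itself. Thus an orbit segment that starts and ends in $\Sigma_2\times[0,1]$ stays there. In $\Gamma$, the fiber coordinate $0$ forces a future of zeros and the coordinate $1$ forces a past of zeros. Hence an ergodic measure $\mu\ne\delta_P,\delta_Q$ on $\Gamma$ is carried by $\Sigma_2\times(0,1)$. Every periodic measure close to $\mu$ charges this open set, and so lies in $\Gamma$. Basic sets and parabolic horseshoes have dense periodic points, so those close to $\mu$ lie in $\Gamma$ as well.
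\end{remark}

\subsection{Invariant graphs}\label{ss:graphs}

Let $\nu$ be ergodic on $\Sigma_k$. An \emph{invariant graph} is a measurable function $\varphi\colon\Sigma_k\to\bI$ with $f_{\xi_0}(\varphi(\xi))=\varphi(\sigma\xi)$ for $\nu$-almost every $\xi$. The next lemma is classical; see \cite[Section 1.8]{Arn}.

\begin{lemma}\label{l:graphs}
The ergodic lifts of $\nu$ are the lifts carried by invariant graphs. They form a family $(\mu_t)_{t\in T}$, with graphs $\varphi_t$, indexed by $t=\int\varphi_t\,d\nu$. The set $T\subset\bR$ is compact and $h(\mu_t)=h(\nu)$. For $s<t$ we have $\varphi_s<\varphi_t$ almost everywhere and $W_1(\mu_s,\mu_t)\le t-s$.
\end{lemma}

\begin{proof}
For an ergodic lift, the smallest median $\varphi(\xi)$ of the conditional measure on the fiber over $\xi$ is an invariant graph. The invariant sets $\{x\le\varphi(\xi)\}$ and $\{x\ge\varphi(\xi)\}$ have measure at least $1/2$, hence one. Conversely, the lift to an invariant graph is isomorphic to $\nu$. The sign of the difference of two invariant graphs is invariant, hence constant. Finally, $T$ is closed because a monotone limit of invariant graphs is an invariant graph.
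\end{proof}

By ergodic decomposition, every invariant measure has the same entropy as its projection. In particular, entropy is upper semicontinuous.

From now on $\mu$ is ergodic unless stated otherwise. We write $h=h(\mu)$, use $\nu$ and $m$ for its projections, and let $t_0\in T$ be such that $\mu=\mu_{t_0}$.

\subsection{Connections between intervals}

For a word $w$ of length $n$ and $x\in\bI$, let
\[
	D(w,x)=\max_{\xi\in[w]}W_1\Big(\frac1n\sum_{j<n}\delta_{F^j(\xi,x)},\,\mu\Big)\le\Delta.
\]
Convexity of $W_1$ and the obvious coupling give
\begin{align}
	|uv|\,D(uv,x)&\le|u|\,D(u,x)+|v|\,D(v,f_u(x)),\label{eq:concat}\\
	|D(\xi|n,x)-D(\xi|n,y)|&\le\frac1n\sum_{j<n}|f^j_\xi(x)-f^j_\xi(y)|.\label{eq:lip}
\end{align}
The choice of $\xi\in[w]$ changes the empirical measure by $O(1/n)$. So, by the ergodic theorem, $D(\xi|n,x)$ and $D(\xi_{-n}\ldots\xi_{-1},f_\xi^{-n}(x))$ tend to zero $\mu$-almost everywhere. With \eqref{eq:lip}, this shows that if $q<t_0<q'$ belong to $T$, then for $\nu$-almost every $\xi$
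\begin{equation}\label{eq:sandwich}
	\limsup_{n\to\infty}\,\max\{D(\xi|n,y)\colon\varphi_q(\xi)\le y\le\varphi_{q'}(\xi)\}\le q'-q.
\end{equation}

\begin{definition}
Let $J,J'$ be compact intervals, possibly points. We write $J\conn J'$ \emph{at level $\eps$} if there is $\eps'<\eps$ such that, for infinitely many $n$, at least $e^{(h-\eps')n}$ words $w$ of length $n$ satisfy $f_w(J)\subset J'$ and $D(w,\cdot)\le\eps'$ on $J$.
\end{definition}

By \eqref{eq:concat}, this relation is transitive at each level. It also absorbs fixed words, whose contribution is negligible as $n\to\infty$: if $J\conn J'$, $f_u(J_0)\subset J$, and $f_v(J')\subset J_1$, then $J_0\conn J_1$. We use both properties without further mention.

\begin{lemma}[Counting]\label{l:count}
Let $\mathcal U$ be a set of words. Suppose that, for a set of $\xi$ of positive $\nu$-measure, $\xi|n\in\mathcal U$ for infinitely many $n$. Then, for each $\eta>0$ and infinitely many $n$, the set $\mathcal U$ has at least $e^{(h-\eta)n}$ words of length $n$. The same holds with $\xi_{-n}\ldots\xi_{-1}$ in place of $\xi|n$.
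\end{lemma}

\begin{proof}
Otherwise, for large $n$, the words $w\in\mathcal U$ of length $n$ with $\nu[w]\le e^{-(h-\eta/2)n}$ have total measure at most $e^{-\eta n/2}$. The Borel--Cantelli lemma and the Shannon--McMillan--Breiman theorem then contradict the hypothesis.
\end{proof}

\subsection{Construction of basic sets}

The two lemmas of this subsection do not use the ergodicity of $\mu$.

\begin{lemma}\label{l:basic}
Let $J$ be a compact interval or a point. Let $\cW$ be a set of more than $e^{(h-\eps)n}$ words of length $n$ such that $f_w(J)\subset J$, and $f_w'<1$ and $D(w,\cdot)<\eps$ on $J$. Then some contracting basic set is $\eps$-close to $\mu$. If $\card\cW\ge2$ and $f_0(J)\subset J$, it can be taken infinite and topologically mixing.
\end{lemma}

\begin{proof}
If $\cW$ has one element, take the corresponding periodic orbit. Otherwise we insert markers to ensure local maximality. Pick $u\in\cW$ and let $\cW'$ be the set of words in $\cW$ that are not cyclic permutations of $u$. Having first replaced $\cW$ by a high power, we can assume that $\card\cW'>\max\{1,e^{(h-\eps)n}\}$. Pick $v\in\cW'$, and let $S$ be the subshift of all concatenations of the \emph{code words}
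\[
	vuuv\,w_1\ldots w_\ell,\qquad w_i\in\cW'.
\]
For large $\ell$, its entropy exceeds $h-\eps$.

The marker $vuuv$ occurs only at the beginning of a code word. Indeed, its factor $uu$ contains a whole block of the concatenation. This block is a cyclic permutation of $u$, so it belongs to the factor $uu$ of a code word. The maximal $n$-periodic stretches around these two occurrences of $uu$ share at least $n$ letters, hence coincide. Since $v\ne u$, such a stretch begins at a position of the marker determined by $u$ and $v$. So the two markers are aligned. It follows that $S$ is a transitive subshift of finite type in which the parsing is locally determined.

If a code word of $\xi\in S$ begins at position $0$, the images of $J$ under longer and longer strings of preceding code words shrink to a point $z(\xi)$. This extends to a continuous invariant graph over $S$. The graph $\Lambda$ is transitive and uniformly contracting. An orbit that stays near $\Lambda$ projects into $S$ and stays near the orbit of $\Lambda$ over the same sequence. By backward expansion the two orbits coincide, so $\Lambda$ is locally maximal. By \eqref{eq:concat}, its ergodic measures, and hence all its invariant measures, are within $\eps$ of $\mu$.

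If $f_0(J)\subset J$, allow each code word to be followed by one optional $0$. For large $\ell$ the argument is unchanged, and the code words now have coprime lengths.
\end{proof}

The next lemma obtains hyperbolicity from a topological condition. The use of random compositions to control $C^1$ distortion is borrowed from \cite{DKN}. A \emph{ping-pong pair} for a compact interval $J$ is a pair of words $u,v$ such that $f_u(J)$ and $f_v(J)$ are disjoint subsets of $J$.

\begin{lemma}[Ping-pong]\label{l:pingpong}
If $J\conn J$ at level $\eps$ and $J$ has a ping-pong pair, then some contracting basic set is $\eps$-close to $\mu$. If also $f_0(J)\subset J$, it can be taken infinite and topologically mixing.
\end{lemma}

\begin{proof}
Replacing $u,v$ by $vu,uv$, we can assume $|u|=|v|$. Take a family $\cW$ given by $J\conn J$, and let $\mathcal B=u\cW\cup v\cW$. If the common length $n$ of the words of $\mathcal B$ is large, then $\card\mathcal B>e^{(h-\eps)n}$ and $D(b,\cdot)<\eps$ on $J$ for $b\in\mathcal B$.

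Choose $b_1,b_2,\ldots\in\mathcal B$ independently and uniformly, and put $J_\ell=f_{b_1\ldots b_\ell}(J)$. Once the factors from $\cW$ are fixed, the $2^\ell$ possible intervals $J_\ell$ are disjoint. Thus the expectation of $|J_\ell|$ is at most $2^{-\ell}|J|$. By Borel--Cantelli, almost surely $|J_\ell|\le(2/3)^\ell$ for large $\ell$. If $\omega$ is a common modulus of continuity of the functions $\log f_b'$, then almost surely
\[
	\max_J\log f_{b_1\ldots b_\ell}'\le\log\frac{|J_\ell|}{|J|}+\sum_{j<\ell}\omega(|J_j|)\le\ell\log\frac23+o(\ell).
\]
Hence, for large $\ell$, at least half of the words in $\mathcal B^\ell$ have derivative less than one on $J$. Lemma \ref{l:basic} applies to them.
\end{proof}

\section{Atoms and sensitivity}\label{s:sens}

\subsection{Fiber marginals with atoms}

\begin{lemma}\label{l:atom}
If $\{p\}\conn\{p\}$ at level $\eps$, then a basic set or a parabolic horseshoe based at $p$ is $\eps$-close to $\mu$. If $p$ is an atom of $m$, then $\{p\}\conn\{p\}$ at every level.
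\end{lemma}

\begin{proof}
Take a family of long words given by $\{p\}\conn\{p\}$. Split it according to whether $f_w'(p)$ is less than, equal to, or greater than one, and keep the largest class. The middle class defines a parabolic horseshoe, which is $\eps$-close to $\mu$ by \eqref{eq:concat}. For the other two, apply Lemma \ref{l:basic} to $F$ or to $F^{-1}$. The second assertion follows from Poincar\'e recurrence to $\Sigma_k\times\{p\}$ and Lemma \ref{l:count}.
\end{proof}

\subsection{Nonatomic fiber marginals}

Suppose that $m$ has no atoms, and let $\Phi$ be its distribution function. Put
\[
	\rho_\delta(x)=\big|\{y\in\bI\colon|\Phi(y)-\Phi(x)|\le\delta\}\big|.
\]
An interval that contains $x$ and has $m$-measure at most $\delta$ has length at most $\rho_\delta(x)$. For $m$-almost every $x$ the level set of $\Phi$ through $x$ is a point. Therefore
\begin{equation}\label{eq:rho}
	\int\rho_\delta\,dm\to0\qquad\text{as }\delta\to0.
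\end{equation}

\begin{proposition}\label{p:sens}
If $m$ has no atoms and $\mu$ is backward sensitive, then $\mu$ is approximated by contracting basic sets.
\end{proposition}

\begin{proof}
Fix the level $\eps$. Choose $\delta\in(0,s_-)$ with $\int\rho_\delta\,dm<\eps/2$. Cut $\bI$ into consecutive compact intervals $J_1,\ldots,J_N$ of $m$-measure $1/N\le\delta/5$. Every interval of measure at least $\delta$ contains three consecutive ones.

Fix $i$ and a typical point $(\xi,x)$ with $x\in\interior J_i$. For small $r$, let $n$ be the first time at which $B=f_\xi^{-n}([x-r,x+r])$ has measure at least $\delta$. This time is finite and tends to infinity as $r\to0$. The word $w=\xi_{-n}\ldots\xi_{-1}$ sends $B$ into $J_i$, and the intermediate images of $B$ have measure less than $\delta$. By \eqref{eq:lip} and the ergodic theorem, for small $r$ and all $y\in B$,
\[
	D(w,y)\le D(w,f_\xi^{-n}(x))+\frac{\Delta}n+\frac1n\sum_{0<j<n}\rho_\delta(f_\xi^{-j}(x))<\frac\eps2.
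\]
Lemma \ref{l:count} and the pigeonhole principle give an index $j=j(i)$ with
\begin{equation}\label{eq:three}
	J_j\cup J_{j+1}\cup J_{j+2}\conn J_i.
\end{equation}

Draw arrows from each $i$ to $j(i)$ and to $j(i)+2$. Take $i$ in a strongly connected component that no arrow leaves, and put $j=j(i)$. There are paths, possibly trivial, from $j$ and from $j+2$ back to $i$. Hence $J_i\conn J_i$, and there are words $u,v$, possibly empty, with $f_u(J_i)\subset J_j$ and $f_v(J_i)\subset J_{j+2}$. If $w$ is one of the words in \eqref{eq:three}, then $uw,vw$ is a ping-pong pair for $J_i$. Apply Lemma \ref{l:pingpong}.
\end{proof}

\begin{lemma}\label{l:stable}
If $m$ has no atoms and $\mu$ is sensitive in neither direction, then $T$ accumulates at $t_0$ from both sides.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_{t_0}$ and define
\[
	\psi_\delta(\xi)=\max\big\{y\ge\varphi(\xi)\colon m\big(f^n_\xi([\varphi(\xi),y])\big)\le\delta\text{ for all }n\in\bZ\big\}.
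\]
This is an invariant graph. Since $s_+=s_-=0$, we have $\varphi<\psi_\delta\le\varphi+\rho_\delta\circ\varphi$ almost everywhere. By \eqref{eq:rho}, the integrals of $\psi_\delta$ tend to $t_0$ from the right. The left side is treated in the same way.
\end{proof}

\section{Continuous families of lifts}\label{s:cont}

This section is devoted to the following result.

\begin{proposition}\label{p:cont}
Suppose that $t_0\in\interior T$ and that $\mu_t$ has nonatomic fiber marginal for all $t$ near $t_0$. Then $\mu$ is approximated by basic sets or is of translation type.
\end{proposition}

Assume that, for some $\eps>0$, no basic set is $\eps$-close to $\mu$. All connections below are at level $\eps$. Choose $U=(t_0-r,t_0+r)$ with $2r<\eps$ and $\overline U\subset T$, such that $\mu_t$ has nonatomic fiber marginal for every $t\in U$.

\subsection{Charts}

For almost every $\xi$, the map $q\mapsto\varphi_q(\xi)$ is strictly increasing on $\mathbb Q\cap U$. Define $\theta_\xi\colon\bI\to\overline U$ by
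\[
	\theta_\xi(y)=\inf\big(\{q\in\mathbb Q\cap U\colon\varphi_q(\xi)>y\}\cup\{t_0+r\}\big).
\]
This function is nondecreasing and sends $\varphi_q(\xi)$ to $q$. Its image is dense, so it is continuous and onto. Moreover,
\begin{equation}\label{eq:equiv}
	\theta_{\sigma\xi}\circ f_{\xi_0}=\theta_\xi.
\end{equation}
For $t\in U$, the functions $\sup_{q<t}\varphi_q$ and $\inf_{q>t}\varphi_q$, with $q$ rational, both have integral $t$. So for each $t\in U$
\begin{equation}\label{eq:single}
	\theta_\xi^{-1}(t)=\{\varphi_t(\xi)\}\quad\text{for almost every }\xi.
\end{equation}
Let $\cK$ be the support of the distribution of $\theta_\xi$ in the separable Banach space $C(\bI)$. We call its elements \emph{charts}. They are continuous nondecreasing surjections $\bI\to\overline U$, and almost every $\theta_\xi$ is a chart.

\begin{lemma}\label{l:charts}
Let $\theta,\theta'$ be charts, and let $J\subset\bI$ and $I\subset U$ be compact intervals with $\theta(J)\subset\interior I$. Then $J\conn\theta'^{-1}(I)$.
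\end{lemma}

\begin{proof}
Choose $\eta>0$ such that $I$ contains the $2\eta$-neighborhood of $\theta(J)$. The set of $\xi$ with $\|\theta_\xi-\theta\|<\eta$ has positive measure. For almost every such $\xi$, ergodicity gives infinitely many $n$ with $\|\theta_{\sigma^n\xi}-\theta'\|<\eta$. For these $n$, \eqref{eq:equiv} yields $\theta'(f_\xi^n(J))\subset I$. Take rationals $q<q'$ in $U$ with $I\cup\{t_0\}\subset(q,q')$. Since $\theta_\xi(J)\subset I$, we have $J\subset[\varphi_q(\xi),\varphi_{q'}(\xi)]$. By \eqref{eq:sandwich}, $D(\xi|n,\cdot)\le2r$ on $J$ for large $n$. Apply Lemma \ref{l:count}.
\end{proof}

\subsection{Changes of charts}

A \emph{move} is a set-valued map $g=\theta_2\circ f_w\circ\theta_1^{-1}$, where $\theta_1,\theta_2$ are charts and $w$ is any word, possibly empty. It sends compact intervals to compact intervals. It is upper semicontinuous: if it sends a compact interval into an open set, it does the same to a neighborhood of that interval. A \emph{chain} is a finite composition of moves. We apply a chain only to sets whose successive images stay in $U$.

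\begin{lemma}\label{l:chain}
Let $I,I'\subset U$ be compact intervals. If a chain sends $I$ into $\interior I'$, then $\theta^{-1}(I)\conn\theta^{-1}(I')$ for every chart $\theta$.
\end{lemma}

\begin{proof}
By upper semicontinuity and transitivity, it suffices to treat one move $g=\theta_2f_w\theta_1^{-1}$. Choose a compact interval $I_1\subset U$ with $I\subset\interior I_1$ and $g(I_1)\subset\interior I'$. Lemma \ref{l:charts} gives $\theta^{-1}(I)\conn\theta_1^{-1}(I_1)$ and $f_w(\theta_1^{-1}(I_1))\conn\theta^{-1}(I')$.
\end{proof}

\begin{lemma}[Minimality]\label{l:min}
For every $t\in U$ and $\eta>0$ there are charts with $\|\theta-\theta'\|<\eta$ such that $\theta\theta'^{-1}(t)$ is a single point of $(t,t+\eta)$ and $\theta'\theta^{-1}(t)$ is a single point of $(t-\eta,t)$. Every $p\in U$ is sent by some chain into any given nonempty open subset of $U$.
\end{lemma}

\begin{proof}
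A ball of radius $\eta/2$ centered at a chart has positive probability, and the distribution of $\varphi_t$ has no atoms. By \eqref{eq:single}, the ball contains charts with $\theta^{-1}(t)=\{y\}$, $\theta'^{-1}(t)=\{y'\}$, and $y<y'$. They satisfy the first assertion.

Let $O$ be the set of $t\in U$ such that chains send $p$ into every neighborhood of $t$. It is closed in $U$ and contains $p$, by the empty chain. The first assertion and upper semicontinuity show that $O$ accumulates at each of its points from both sides. Hence $O=U$.
\end{proof}

\begin{lemma}[No collapse]\label{l:collapse}
No nondegenerate compact interval $I\subset U$ is sent by chains into arbitrarily small neighborhoods of a point $p\in U$. The same is true for inverses of chains.
\end{lemma}

\begin{proof}
Suppose that $I$ and $p$ exist, and take disjoint nondegenerate compact intervals $I_1,I_2\subset I$. By Lemma \ref{l:min} and upper semicontinuity, chains send a neighborhood of $p$, and hence $I$, into the interior of each of them. Let $\theta$ be a chart and $J=\theta^{-1}(I)$. Lemma \ref{l:chain} gives $J\conn\theta^{-1}(I_1)$ and $J\conn\theta^{-1}(I_2)$. These are disjoint subsets of $J$, so Lemma \ref{l:pingpong} contradicts the choice of $\eps$.

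The time-reversed system has the same charts, and its moves are the inverses of the moves of $F$. This gives the second assertion.
\end{proof}

\begin{lemma}\label{l:free}
On the set of points to which it applies, every chain is an increasing homeomorphism between open intervals. A chain with a fixed point is the identity on its domain.
\end{lemma}

\begin{proof}
Write a move as $\beta\alpha^{-1}$ with $\alpha=\theta_1$ and $\beta=\theta_2f_w$. Consider the open interval $Y=\alpha^{-1}(U)\cap\beta^{-1}(U)$. If one of $\alpha,\beta$ were constant on a subinterval of $Y$ and the other were not, then the move or its inverse would collapse an interval to a point of $U$. By Lemma \ref{l:collapse}, $\alpha$ and $\beta$ therefore have the same level sets in $Y$. If a level set $L$ of either function meets $Y$, both functions are constant on $L\cap Y$. So $L\cap Y$ is open and closed in $L$, and $L\subset Y$. Thus the move is an increasing bijection $\alpha(Y)\to\beta(Y)$. Both intervals are open by upper semicontinuity. The first assertion follows by composition.

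Suppose that a chain $g$ has a fixed point and is not the identity. Then it has a fixed point $p$ that is isolated on one side. The iterates of $g$ or of $g^{-1}$ shrink an interval on that side to $p$, contradicting Lemma \ref{l:collapse}.
\end{proof}

\subsection{An invariant measure for the chains}

The next argument is a local form of the proof of H\"older's theorem on free actions \cite{Nav}. Fix $V=[a,b]\subset U$ with $a<t_0<b$.

\begin{lemma}\label{l:haar}
There is a nonatomic probability measure $\lambda$ with support $V$ such that $\lambda(g(I))=\lambda(I)$ for every chain $g$ and compact interval $I\subset V\cap g^{-1}(V)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{l:min} and \ref{l:free}, there are moves $\gamma_j=\theta_j\theta_j'^{-1}$, defined on a fixed compact neighborhood of $V$, with $\gamma_j>\id$ and $\gamma_j\to\id$ uniformly. Their inverses are also moves. Extend each $\gamma_j$ from this neighborhood to a homeomorphism of $\bR$ without fixed points. Let $O_j$ be the full orbit of $a$ under this homeomorphism, and $N_j=\card(O_j\cap V)$. Then $N_j\to\infty$.

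Take $g$ and $I$ as in the statement. If $g(y)=\gamma_j^\ell(y)$ for some $y\in I$ and $\ell\in\bZ$, then the intermediate iterates of $y$ lie in $V$. So near $y$ the map $\gamma_j^{-\ell}g$ is a chain, and it is the identity by Lemma \ref{l:free}. Thus $\{g=\gamma_j^\ell\}$ is open and closed in $I$, and $g-\gamma_j^\ell$ has constant sign on $I$. It follows that $\gamma_j^\ell\le g<\gamma_j^{\ell+1}$ on $I$ for some $\ell$. Therefore
\begin{equation}\label{eq:haar}
	|\card(O_j\cap g(I))-\card(O_j\cap I)|\le1.
\end{equation}

Let $\lambda$ be an accumulation point of the uniform measures on $O_j\cap V$. By Lemma \ref{l:min}, for each $N$, every point of $V$ has a neighborhood with $N$ disjoint images in $V$ under chains. By \eqref{eq:haar}, its $\lambda$-measure is at most $1/N$. So $\lambda$ has no atoms, and \eqref{eq:haar} gives invariance in the limit. Invariance and Lemma \ref{l:min} give full support.
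\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cont}]
Fix a chart $\theta$. Let $J=\theta^{-1}((a,b))$ and $\zeta(y)=\lambda([a,\theta(y)])$. Lemma \ref{l:haar}, applied to the move $\theta f_w\theta^{-1}$, shows that $\zeta\circ f_w-\zeta$ is constant on $J\cap f_w^{-1}(J)$.

If $\theta_\xi$ is close to $\theta$, then $\theta(\varphi_{t_0}(\xi))$ is close to $t_0$. Hence $m(J)>0$. For almost every $\xi$ with $\varphi_{t_0}(\xi)\in J$, the charts $\theta$ and $\theta_\xi$ have the same level set through this point, by the proof of Lemma \ref{l:free}. By \eqref{eq:single}, it is a singleton. Since $m$ has no atoms, all level sets of $\zeta$ are $m$-null.
\end{proof}

\section{From periodic orbits to entropy -- Proof of Theorem \ref{t:A}}\label{s:A}

\subsection{Measures of translation type}

Let $J$ and $\zeta$ be as in Definition \ref{d:transl}. The level sets of $\zeta$ are compact, and all but countably many are points. When $Y=J\cap f_w^{-1}(J)$ is nonempty, let $\tau(w)$ be the constant value of $\zeta\circ f_w-\zeta$ on $Y$. At each end of the interval $Y$, one of $\zeta$ and $\zeta\circ f_w$ tends to the corresponding end of $(0,1)$. Consequently,
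\begin{equation}\label{eq:level}
	f_w(\zeta^{-1}(c))=\zeta^{-1}(c+\tau(w))\qquad\text{whenever }c,\ c+\tau(w)\in(0,1).
\end{equation}
So a block of a periodic orbit can be exchanged for any word with the same translation. Since translations commute, there are many such words.

\begin{proposition}\label{p:exchange}
Suppose that $\mu$ is of translation type, $m$ has no atoms, and $t_0\in\interior T$. If $\mu$ is a limit of periodic measures, then for every $\eps>0$ there is $p$ with $\{p\}\conn\{p\}$ at level $\eps$.
\end{proposition}

\begin{proof}
Let $\eta>0$ be small. Put $E=\Sigma_k\times J$ and let $\mu_E$ be the normalized restriction of $\mu$ to $E$. For $X=(\xi,x)\in E$, let $w_n(X)$ be the prefix of $\xi$ read until the $n$th return to $E$.

Choose $q<t_0<q'$ in $T$ with $q'-q<\eta$. Cut $J$ into the intervals $J_i=\zeta^{-1}([i/N,(i+1)/N])$. The level set of $\zeta$ through a typical point is a singleton. So we can fix $N$ such that, with $\mu_E$-probability greater than $1-\eta$, the interval $J_i$ containing $x$ lies in $[\varphi_q(\xi),\varphi_{q'}(\xi)]$.

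The \emph{class} of $X$ is the triple $(i,|w_n(X)|,\tau(w_n(X)))$. A \emph{representative} of a class $(i,\ell,\tau)$ is a word $w$ with $|w|=\ell$, $\tau(w)=\tau$, and $D(w,\cdot)\le\eta$ on $J_i$. The class is \emph{rich} if it has at least $e^{(h-3\eta)\ell}$ representatives. Let $G_n$ be the set of $X$ whose class is rich and for which $|w_n(X)|\ge(1-\eta)n/\mu(E)$.

\begin{claim*}
For large $n$ we have $\mu_E(G_n)>1-2\eta$.
\end{claim*}

\begin{proof}[Proof of the claim]
The class is determined by $i$ and the unordered list of the first $n$ first-return words. Take $\eta'>0$ with $(2k)^{\eta'}<e^\eta$. The return time is integrable. So there is $M$ such that, with probability tending to one, the listed words longer than $M$ have total length at most $\eta'n$. There are at most $(2k)^{\eta'n+1}$ possibilities for these long words, and polynomially many in $n$ for the multiplicities of the others. Thus, outside a set of probability $o(1)$, at most $e^{\eta n}$ classes occur.

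By \eqref{eq:sandwich}, Kac's formula with the ergodic theorem, and the Shannon--McMillan--Breiman theorem, the following hold with probability at least $1-\eta-o(1)$: the word $w=w_n(X)$ represents its class, has the required length, and satisfies $\nu[w]\le e^{-(h-\eta)|w|}$. The points with these properties in a given class that is not rich have $\mu$-measure at most $e^{-2\eta\ell}\le e^{-2\eta n}$. Summing over $e^{\eta n}$ classes proves the claim.
\end{proof}

Fix such an $n$. Since $m$ has no atoms, $\mu(\partial E)=0$, and $(i,w_n(X))$ is locally constant at almost every point of $E$. Hence the interior of $G_n$ has full measure in $G_n$. Take a periodic measure $\mu'$ so close to $\mu$ that
\[
	\mu'(G_n)>(1-3\eta)\mu'(E)\qquad\text{and}\qquad\mu'(E)>(1-\eta)\mu(E).
\]
Run its orbit for a multiple $L$ of the period such that the number $L\mu'(E)$ of visits to $E$ is divisible by $n$. Cut this cycle into blocks of $n$ returns. For one of the $n$ ways of doing so, a proportion at least $1-3\eta$ of the blocks start in $G_n$. Their total length is at least
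\[
	(1-3\eta)\,\frac{L\mu'(E)}n\cdot\frac{(1-\eta)n}{\mu(E)}\ge(1-5\eta)L.
\]

Start the cycle at a cut. Replace each of these blocks, independently, by any representative of its class. This gives at least $e^{(h-3\eta-5\eta h)L}$ different words $W$ of length $L$. By \eqref{eq:level}, each of them carries the initial level set of $\zeta$ onto the level sets visited by the original orbit at the cuts, and finally onto itself. So all the maps $f_W$ fix the left endpoint $p$ of the initial level set.

Each $J_i$ is a union of level sets. Therefore the orbit of $p$ enters each replaced block in the interval $J_i$ of its class, and \eqref{eq:concat} gives $D(W,p)\le\eta+5\eta\Delta$. For small $\eta$, concatenations of the words $W$ show that $\{p\}\conn\{p\}$ at level $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{t:A}}

Basic sets and parabolic horseshoes contain periodic orbits, so a) implies b).

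Suppose that a) fails. Let $T_0$ be the set of $t\in T$ for which $\mu_t$ satisfies a). It is closed by Lemma \ref{l:graphs}, and it does not contain $t_0$. By Lemma \ref{l:atom}, it contains every $t$ for which the fiber marginal of $\mu_t$ has an atom. By Lemma \ref{l:stable}, Proposition \ref{p:sens}, and time reversal, it then contains every endpoint of a component of $\bR\setminus T$. These endpoints are dense in $\partial T$, so $\partial T\subset T_0$.

Thus $t_0\in\interior T$, and all nearby lifts have nonatomic fiber marginals. By Proposition \ref{p:cont}, $\mu$ is of translation type. If b) held, then Proposition \ref{p:exchange} and Lemma \ref{l:atom} would give a). So b) fails too. \qed

\subsection{Proof of Corollary \ref{c:analytic}}

The second assertion follows from the first, since parabolic horseshoes contain parabolic periodic orbits. For the first, it suffices to exclude translation type.

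Suppose that a measure on $\Gamma$ is of this type. Restricting $\zeta$ to the preimage of a smaller interval and rescaling, we can assume $J\subset(0,1)$. The measure $\zeta_*(m|_J)$ has no atoms, so its support contains distinct points that are arbitrarily close. A typical orbit travels back and forth between small neighborhoods of their preimages. This gives words $u,v$ with $-1/10<\tau(v)<0<\tau(u)<1/10$.

On $J'=\zeta^{-1}([1/4,3/4])$ we have $f_v<\id<f_u$. By \eqref{eq:level}, $f_uf_v$ and $f_vf_u$ agree at uncountably many points of $J'$. By Remark \ref{r:Gamma}, the maps $f_u$, $f_v$, $f_uf_v$, and $f_vf_u$ are analytic on $B=[\min J',1]$. So $f_uf_v=f_vf_u$ on $B$.

The sets of fixed points of $f_u$ and $f_v$ in $B$ are finite and lie to the right of $J'$. Each map sends the fixed points of the other increasingly into themselves, hence fixes them. So the two sets coincide. The word $v$ contains the letter $1$, so $f_v(1)<1$, and hence $f_u(1)<1$. The product $(f_u-\id)(f_v-\id)$ is therefore negative on $J'$ and positive at $1$. At some common fixed point its factors must vanish to different orders $i<j$. Let $a$ and $b$ be the respective leading coefficients.

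If $i=1$, the coefficient of order $j$ of $f_uf_v-f_vf_u$ is $\pm b((1+a)-(1+a)^j)$, which is nonzero as $1+a>0$. If $i>1$, the coefficient of order $i+j-1$ is $\pm(i-j)ab\ne0$. Both cases contradict commutation. \qed

\section{Contracting and expanding approximation -- Proof of Theorem \ref{t:B}}\label{s:B}

Item a) is Proposition \ref{p:sens}. For the rest of the section we assume (H1). Fix $a\in(d,1)$ and let $J_*=[a,1]$. For large $\ell$, the word $10^\ell$ sends $J_*$ onto a compact subset of $[a,1)$. Together with a long word of zeros, it forms a ping-pong pair for $J_*$.

\subsection{Top lifts}

Since $f_0(J_*)\subset J_*$, item b) follows from Lemma \ref{l:pingpong} and the next lemma. Returning to $P$ by a string of zeros is a device from \cite{DGR}.

\begin{lemma}\label{l:top}
If $\mu$ is a top lift, then $J_*\conn J_*$ at every level.
\end{lemma}

\begin{proof}
For $\mu=\delta_P$, use the words $0^n$. Otherwise the graph $\varphi$ of $\mu$ takes values in $(0,1)$. For $\xi\in\Sigma$, the points $b_n(\xi)=f_{\xi_{-n}\ldots\xi_{-1}}(1)$ are nonincreasing in $n$ and bound the fiber of $\Gamma$ from above. Their limit is an invariant graph with values in $[0,1]$, so it equals $\varphi$.

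Choose $0<c<c'<1$ with $\nu(c<\varphi<c')>0$. If $\varphi(\xi)<c'$ and $y\in[c',1]$, then
\[
	\varphi(\sigma^j\xi)\le f^j_\xi(y)\le b_j(\sigma^j\xi)\le b_\ell(\sigma^j\xi)\qquad\text{for }j\ge\ell.
\]
Since $\int(b_\ell-\varphi)\,d\nu\to0$, the ergodic theorem and \eqref{eq:lip} show that $D(\xi|n,\cdot)\to0$ uniformly on $[c',1]$ for almost every such $\xi$. Also $\varphi(\sigma^n\xi)>c$ infinitely often. By Lemma \ref{l:count}, $[c',1]\conn[c,1]$. Finally, a high power of $f_0$ sends $J_*$ into $[c',1]$ and $[c,1]$ into $J_*$.
\end{proof}

\subsection{The homoclinic class of $P$}

We prove item c). Fix the level $\eps$, and take $\delta<1/4$ with $\int\rho_\delta\,dm<\eps/2$. Since $s_+=0$, there is a compact interval $J\subset(0,1)$ such that
\[
	\{(\xi,x)\colon x\in\interior J\text{ and }m(f^n_\xi(J))\le\delta\text{ for all }n\ge0\}
\]
has positive measure. Choose $c\in(0,\min J)$ with $\Phi(c)<1/4$. For a typical point of the set above, \eqref{eq:lip} gives $D(\xi|n,\cdot)\le\eps/2$ on $J$ for large $n$. Moreover, $\Phi(f_\xi^n(x))>1/2$ infinitely often, and then $f^n_\xi(J)\subset[c,1]$. By Lemma \ref{l:count}, $J\conn[c,1]$.

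A point of $\Gamma$ that is backward asymptotic to $P$ has fiber coordinate $f_u(1)$ for some word $u$. So the closure of $\{f_u(1)\colon u\text{ a word}\}$ contains the support of $m$. As $m$ has no atoms and charges $\interior J$, this open interval contains two different points $f_u(1)$ and $f_v(1)$. For large $\ell$, the words $0^\ell u$ and $0^\ell v$ send $[c,1]$ onto disjoint subsets of $J$. Hence $J\conn J$, and $J$ has a ping-pong pair. Lemma \ref{l:pingpong} proves c).

The last assertion of Theorem \ref{t:B} follows by time reversal. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{c:both}]
A unique lift is both the top and the bottom lift, which gives the first assertion. For the second we use a known concavity argument; compare \cite{Kel,AM}. Let $\varphi<\psi$ be invariant graphs in $\Gamma$ over an ergodic measure $\nu$, and put $\ell=\psi-\varphi$. By (H2),
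\[
	\log f_{\xi_0}'(\varphi(\xi))\ge\log\ell(\sigma\xi)-\log\ell(\xi)\ge\log f_{\xi_0}'(\psi(\xi)),
\]
with strict inequalities when $\xi_0=0$. This event has positive probability because $f_1<\id$. The middle term is a bounded coboundary of a finite measurable function, so its integral is zero by recurrence and the ergodic theorem. Thus both lifts are hyperbolic. A nonhyperbolic ergodic measure is therefore the only lift of its projection to $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:homoclinic}]
If $m$ has an atom, apply Lemma \ref{l:atom}. Otherwise, by ergodicity and time reversal, we can assume $\mu(H(P))=1$. If $\mu$ is forward sensitive, Theorem \ref{t:B} a) gives expanding basic sets. If it is not, Theorem \ref{t:B} c) gives contracting ones.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:poulsen}]
By ergodic decomposition, it suffices to approximate a finite convex combination $\sum p_i\nu_i$ of ergodic measures on $\Sigma$. Let $\mu_i$ be their top lifts and $\mu=\sum p_i\mu_i$. Given $\eps$, Lemma \ref{l:top} provides for each $\mu_i$ a family of words of some length $n_i$ that send $J_*$ into itself. Concatenate $\lfloor p_iN/n_i\rfloor$ words from the $i$th family, for each $i$ in turn, and let $N\to\infty$. By convexity of $W_1$ and the identity $h(\mu)=\sum p_ih(\mu_i)$, we get $J_*\conn J_*$ at level $\eps$ with respect to $\mu$. Lemma \ref{l:pingpong} gives a basic set that is $\eps$-close to $\mu$. Its orbits return to $J_*$ in both time directions, so it lies in $\Gamma$. Project its measure of maximal entropy to $\Sigma$.

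The second assertion follows from the variational principle and Theorem \ref{t:B} b), since all lifts of a measure have the same entropy.
\end{proof}

\section{Discussion: obstructions -- Proof of Theorem \ref{t:C}}\label{s:C}

\subsection{Embedding an arbitrary pair of maps}

After an affine change of coordinates, we use $[-\frac18,3+\frac18]$ in place of $[0,1]$. Let $f_0$ be a concave $C^\infty$ diffeomorphism of this interval with $f_0(x)=x+1$ on $[0,2]$. Let $g_1,g_2$ be increasing diffeomorphisms of $\bR$ equal to the identity outside $S=(\frac14,\frac34)$. Define $f_1$ on $[\frac78,3+\frac18]$ by
\[
	f_1(j+s)=j-1+g_j(s)\quad\text{for }s\in S,\ j=1,2,\qquad f_1(x)=x-1\quad\text{elsewhere}.
\]
Then (H1) holds. The words $10$ and $01$ act on $1+S$ as $g_1$ and $g_2$. Let $G$ be the skew-product of $g_1,g_2$ with fiber $S$. Each ergodic measure $\mu'$ of $G$ defines an ergodic measure $\mu$ on $\Gamma$, with half the entropy and half the exponent.

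A forward orbit in $\Gamma$ can leave $S\cup(1+S)\cup(2+S)$ only by applying $f_0$ in $2+S$. It then enters $\bigcup_{j=0}^3[j,j+\frac18]$ and stays there forever. Hence every periodic orbit of $F$ that meets $\Sigma_2\times(1+S)$ comes from a periodic orbit of $G$ with the same multiplier. This includes all periodic orbits whose measures are close to $\mu$.

\subsection{Parabolic horseshoes}

Take $g_1=g_2=\id$, so that $f_0$ and $f_1$ are both concave. Let $\mu'$ be the product of the uniform Bernoulli measure and $\delta_{1/2}$. Then $\mu$ is the measure of maximal entropy of a parabolic horseshoe, with $h(\mu)=\frac12\log2$ and $\chi(\mu)=0$. All periodic orbits of $G$ are parabolic, which proves a).

\subsection{Translations}

Take a smooth vector field that is positive on $S$ and zero elsewhere. Let $g_1$ and $g_2$ be its flow at times $1$ and $-\sqrt2$. Then $G$ has no periodic orbits. In the time coordinate $s\in\bR$, apply either of the words $121$, $211$ when $s\le0$, and either of $122$, $212$ when $s>0$. Starting at $0$, all orbits so obtained remain in $[-4,3]$. The compact invariant set of orbits staying in this interval thus has entropy at least $\frac13\log2$. It carries an ergodic measure $\mu'$ of positive entropy. Its exponent is zero, since $g_1,g_2$ are translations in a smooth coordinate. This proves b).

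\subsection{Only one type of hyperbolicity}

We use a one-sided version of Denjoy's construction. Let $\alpha\in(0,1)$ be irrational. For each $n\ge1$, blow up the point $n\alpha\bmod1$ of $[0,1]$ to an interval $I_n$ of length $\ell_n=(n+1)^{-2}$. This gives an interval $[a,b]$ with a monotone projection onto $[0,1]$. Let $c$ be the point over $1-\alpha$.

Define $g_1$ on $[a,c]$ and $g_2$ on $[c,b]$, covering $t\mapsto t+\alpha$ and $t\mapsto t+\alpha-1$, as follows. We set $g_1(c)=b$ and $g_2(c)=a$. The derivative is $1$ outside the intervals $I_n$, and at relative position $s\in[0,1]$ in $I_n$ it is
\[
	1-6\Big(1-\frac{\ell_{n+1}}{\ell_n}\Big)s(1-s).
\]
This derivative is positive, and it is continuous since $\ell_{n+1}/\ell_n\to1$. Each $I_n$ is mapped onto $I_{n+1}$.

Extend both maps to $C^1$ maps of $\bR$ whose derivatives lie in $(0,1)$ off the original domains and tend to $1/2$ at infinity. They send some compact interval $Y$, with $[a,b]\subset\interior Y$, into its interior. Rescale so that $Y\subset S$, and modify the maps off $Y$ to be the identity outside $S$.

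Lebesgue measure for the rotation by $\alpha$ lifts to an ergodic measure $\mu'$ of $G$ with zero exponent. Periodic measures close to $\mu$ come from periodic orbits of $G$ that meet $Y$, and hence stay in $Y$. Their multipliers are at most one. A multiplier equal to one would force the orbit to use only the original branches, giving a periodic point of an irrational rotation. So all these orbits are contracting.

On $Y$, the derivatives of $g_1,g_2$ are at most one, and less than one on a dense set. Both maps therefore strictly decrease distances. By compactness, long compositions shrink $Y$ uniformly. Suppose that $\mu$ were of translation type. A typical point $(\xi,x)$ with $x\in J$ would have a fiber neighborhood $B\subset J$ with $|\zeta(B)|>0$ and $|f_\xi^n(B)|\to0$. At late returns to a compact subset of $J$ we would have $|\zeta(f^n_\xi(B))|=|\zeta(B)|$, contradicting the continuity of $\zeta$.

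By Theorem \ref{t:A}, $\mu$ is approximated by basic sets or by parabolic horseshoes. Since all nearby periodic orbits are contracting, these are contracting basic sets. This proves c). \qed

\begin{remark}
Theorem \ref{t:A} does not prescribe the type of the approximating sets. We do not know whether every ergodic limit of contracting periodic measures is approximated by contracting basic sets.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} L. Alsed\`a and M. Misiurewicz, \emph{Skew product attractors and concavity}, Proc. Amer. Math. Soc. \textbf{143} (2015).

\bibitem{Arn} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.

\bibitem{BBD} J. Bochi, C. Bonatti, and L. J. D\'iaz, \emph{Robust criterion for the existence of nonhyperbolic ergodic measures}, Comm. Math. Phys. \textbf{344} (2016).

\bibitem{DKN} B. Deroin, V. Kleptsyn, and A. Navas, \emph{Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire}, Acta Math. \textbf{199} (2007).

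\bibitem{DGR17} L. J. D\'iaz, K. Gelfert, and M. Rams, \emph{Nonhyperbolic step skew-products: ergodic approximation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017).

\bibitem{DGR} L. J. D\'iaz, K. Gelfert, and M. Rams, \emph{Mingled hyperbolicities: ergodic properties and bifurcation phenomena (an approach using concavity)}, arXiv:2004.06742.

\bibitem{DGRZ} L. J. D\'iaz, K. Gelfert, M. Rams, and J. Zhang, \emph{Full flexibility of entropies among ergodic measures for partially hyperbolic diffeomorphisms}, arXiv:2505.03079.

\bibitem{DGS} L. J. D\'iaz, K. Gelfert, and B. Santiago, \emph{Weak$\ast$ and entropy approximation of nonhyperbolic measures: a geometrical approach}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020).

\bibitem{Gel} K. Gelfert, \emph{Horseshoes for diffeomorphisms preserving hyperbolic measures}, Math. Z. \textbf{283} (2016).

\bibitem{GIKN} A. Gorodetski, Yu. Ilyashenko, V. Kleptsyn, and M. Nalsky, \emph{Nonremovable zero Lyapunov exponents}, Funct. Anal. Appl. \textbf{39} (2005).

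\bibitem{Kat} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980).

\bibitem{Kel} G. Keller, \emph{A note on strange nonchaotic attractors}, Fund. Math. \textbf{151} (1996).

\bibitem{Nav} A. Navas, \emph{Groups of Circle Diffeomorphisms}, University of Chicago Press, 2011.

\bibitem{Sac} R. Sacksteder, \emph{Foliations and pseudogroups}, Amer. J. Math. \textbf{87} (1965).

\bibitem{YZ} D. Yang and J. Zhang, \emph{Non-hyperbolic ergodic measures and horseshoes in partially hyperbolic homoclinic classes}, arXiv:1803.06572.

\end{thebibliography}

\end{document}
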